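# Integration of all holomorphic Jacobi manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vitagliano and Wade proved that *integrable* holomorphic Jacobi manifolds correspond to source-simply connected holomorphic contact groupoids. We remove the integrability hypothesis by allowing the space of arrows to be a leaf space. We classify all source-connected integrations and determine which of them are manifolds. When the generic leaf is odd-dimensional, all of them are manifolds and there is a smallest one. We also construct an explicit holomorphic contact realization of every holomorphic Jacobi manifold, answering a question of Vitagliano and Wade.

## 1. Introduction

A *holomorphic Jacobi manifold* $(X,L,J)$ is a complex manifold $X$ with a holomorphic line bundle $L$ and a Lie bracket $J=\{\cdot,\cdot\}$ on the sheaf of sections of $L$ which is a first order operator in each argument. We write $n=\dim X$. The jet bundle $A=J^1L$ is a Lie algebroid, and $J$ is called *integrable* if $A$ is.

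### 1.1. Previous results

Integrable real Jacobi manifolds correspond to source-simply connected contact groupoids. This is due to Crainic–Zhu [CZ] for trivial $L$ and to Crainic–Salazar [CS] in general. The holomorphic version is the main theorem of Vitagliano–Wade [VW]. Its Poisson and Dirac counterparts are in [LSX] and [BDN]. All these correspondences assume integrability.

Without integrability, the following is known.

* A real Lie algebroid has a topological Weinstein groupoid [CF]. It underlies étale stacky groupoids [TZ1] and is a diffeological "singular Lie groupoid" [V]. Lie's second theorem is proved for the stacks in [Z2], and is not treated in [V].
* For real Poisson manifolds these stacks are symplectic [TZ2]. The Jacobi analogue is left as a conjecture in [Z1, §4.5].
* Real Jacobi manifolds have local contact groupoids [CMS], and holomorphic Poisson manifolds have explicit symplectic realizations [BX]. The last remark of [VW] asks for the existence, and an explicit construction, of contact realizations of arbitrary holomorphic Jacobi manifolds.

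Integrability is a strong restriction, even for compact $X$.

**Example.** Let $(X,\Omega)$ be a K3 surface, $L$ the trivial bundle, and $J$ the Poisson bracket. Then $A$ is a central extension of $TX$ by $\mathbb C$ with curvature $\pm\Omega$. By [CF, §3.3 and §4.1], it is integrable exactly when the periods of $\Omega$ on $\pi_2(X)=H_2(X,\mathbb Z)$ form a discrete subgroup of $\mathbb C$. This subgroup spans $\mathbb C$ over $\mathbb R$, and its rank is $22$ minus the Picard number. So the theorem of [VW] applies only when the Picard number is $20$.

### 1.2. Definitions

We work over $\mathbb K=\mathbb C$. The theorems and proofs also hold for $\mathbb K=\mathbb R$, reading "smooth" for "holomorphic". Manifolds are second countable and Hausdorff, except that the arrow space of a Lie groupoid may, as usual, be non-Hausdorff.

A *quasi-manifold* is a set $Q$ with a surjection $\varphi:U\to Q$ from a possibly disconnected complex manifold of pure dimension, such that the relation $\{(u,u'):\varphi(u)=\varphi(u')\}$ is a countable union of graphs of biholomorphisms between open subsets of $U$. We call $U$ the *atlas* and these biholomorphisms the *transitions*. This is the structure carried by the leaf space of a transversely holomorphic foliation.

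A map from a manifold to $Q$ is smooth (holomorphic) if it locally has smooth (holomorphic) *lifts* to $U$. By composing with a transition, a lift can be made to pass through any point of the relevant fibre of $\varphi$. A map out of $Q$ is holomorphic if its composite with $\varphi$ is. Forms and vector fields on $Q$ are those on $U$ that are invariant under the transitions. We say that $Q$ *is a manifold* if $\varphi$ is locally injective.

**Definition.** A *contact quasi-groupoid* over $(X,L)$ consists of:

* a groupoid $G\rightrightarrows X$, where $G$ is a quasi-manifold, the structure maps are holomorphic, and the source $s$ and target $t$ are submersions on $U$ (composable pairs have the atlas $U\times_XU$);
* a holomorphic linear action of $G$ on $L$;
* a holomorphic contact form $\theta\in\Omega^1(G,s^*L)$ such that $m^*\theta=h^{-1}\cdot\mathrm{pr}_1^*\theta+\mathrm{pr}_2^*\theta$ at each composable pair $(g,h)$.

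When $G$ is a manifold, this is a holomorphic contact groupoid in the sense of [VW], described by its structure form.

A *morphism* is a holomorphic groupoid morphism over $\mathrm{id}_X$ preserving the action and $\theta$. We call $G$ *source-connected* if each $g$ is joined to $1_{s(g)}$ by a smooth path in its source fibre. It is *source-simply connected* if, in addition, any two such paths are smoothly homotopic in the fibre with fixed ends.

A local holomorphic section $\beta$ of $s$ is *inert* if $t\circ\beta=\mathrm{id}$, $\beta$ acts trivially on $L$, and $\beta^*\theta=0$. A *Legendrian kernel* is a normal subgroupoid, containing all units, which is the union of the images of countably many inert sections.

### 1.3. Results

**Theorem A.**

1. Every contact quasi-groupoid $G$ over $(X,L)$ induces a unique Jacobi structure $J$ for which $t$ is a Jacobi map. We say that $G$ *integrates* $J$.
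2. **Every** holomorphic Jacobi structure $J$ is integrated by a source-simply connected contact quasi-groupoid $\Sigma$, unique up to a unique isomorphism.
3. The assignment $K\mapsto\Sigma/K$ is a bijection from Legendrian kernels in $\Sigma$ to isomorphism classes of source-connected contact quasi-groupoids integrating $J$.

A *Casimir* is a local section $f$ of $L$ with $\{f,\cdot\}=0$. An element of $A$ killed by the anchor has an exponential in $G$ (see §3). A *period* of $G$ is a Casimir $f$ with $\exp(j^1_xf)=1_x$ throughout its domain.

**Theorem B.** Let $G$ be a contact quasi-groupoid integrating $J$.

1. $G$ is a manifold if and only if some neighbourhood of the zero section of $J^1L$ contains no nonzero $1$-jet of a period of $G$. Moreover, $\Sigma$ is a manifold if and only if $J$ is integrable.
2. Suppose the union of the odd-dimensional leaves of $J$ is dense. (For connected complex $X$, this means that the generic leaf is odd-dimensional.) Then every such $G$ is a manifold, so $J$ is integrable. Moreover, there is a smallest source-connected contact groupoid integrating $J$: it is a quotient of every other source-connected one.

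Thus Theorem A restricts to the correspondence of [VW] on integrable structures. For $G=\Sigma$, the criterion in B(1) refines the monodromy criterion of [CF]: small monodromy elements turn out to be jets of Casimirs, even at singular points.

Let $\pi:A\to X$ be the projection, and let $\vartheta\in\Omega^1(A,\pi^*L)$ be the Cartan form, locally $du-\sum p_i\,dx_i$. Choose a smooth linear connection on $A$. Let $\psi_\tau$ be its geodesic flow, generated by the vector field whose value at $j\in A$ is the horizontal lift of the anchor of $j$. Let $T_\tau$ denote parallel transport along the geodesics for the canonical representation of $A$ on $L$.

A *contact realization* is a surjective submersive Jacobi map from a contact manifold.

**Theorem C.** For every holomorphic Jacobi manifold, some neighbourhood $N$ of the zero section of $A$ has a complex structure for which $\pi$ is holomorphic and
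$$\theta_N=\int_0^1T_\tau^{-1}\,\psi_\tau^*\vartheta\;d\tau$$
is a holomorphic contact form. The map $\pi\circ\psi_1:N\to X$, with the bundle map $T_1$, is a holomorphic contact realization. The zero section is a holomorphic Legendrian section of it.

Any two holomorphic contact realizations of dimension $2n+1$ with holomorphic Legendrian sections are isomorphic near these sections, by a unique germ respecting the sections.

The integral formula goes back to Cattaneo–Felder [CaF], and its real contact version is in [CMS]. The idea of recovering the complex structure from the form is used in [LSX, BX].

## 2. Preliminaries

### 2.1. Homogenization

As in [VW], put $\tilde X=L^*\smallsetminus0$ and identify sections of $L$ with functions on $\tilde X$ that are homogeneous of degree one. For $\tilde x$ over $x$, the map $j^1_xf\mapsto d_{\tilde x}f$ is an isomorphism $A_x\to T^*_{\tilde x}\tilde X$. Jacobi brackets are the Poisson brackets on $\tilde X$ under which these functions are closed.

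Put $V_f=\{f,\cdot\}$. The bracket of $A$ is given by $[j^1f,j^1f']=j^1\{f,f'\}$. The anchor $\rho(j^1f)$ is the projection of $V_f$, and $j^1f$ acts on $L$ by $\{f,\cdot\}$. We identify holomorphic tangent bundles with real ones.

Given $s:S\to X$, put $\tilde S=S\times_X\tilde X$. An $s^*L$-valued $1$-form $\theta$ on $S$ gives the scalar form $\Theta=\langle\tilde x,\theta\rangle$ on $\tilde S$. A holomorphic $\theta$ is contact exactly when $\omega=d\Theta$ is symplectic. In that case set $\iota_{V_F}\omega=-dF$ and $\{F,F'\}=V_FF'$. If $F$ is homogeneous, then $\Theta(V_F)=F$ and $V_F$ descends to $S$.

A map $t:S\to X$ with an isomorphism $s^*L\cong t^*L$ is Jacobi exactly when the induced map $\tilde S\to\tilde X$ is Poisson. We use the same letter for a map and its homogenization.

For a contact quasi-groupoid, multiplicativity says that $m^*\Theta=\mathrm{pr}_1^*\Theta+\mathrm{pr}_2^*\Theta$ on the action groupoid $\tilde G\rightrightarrows\tilde X$. Hence $\Theta$ vanishes on the unit section and changes sign under inversion.

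### 2.2. Lifts

The following Baire argument is familiar from the theory of quasifolds (cf. [KM]).

**Lemma 1.** Let $h,h':S\to U$ be continuous lifts of the same map from a manifold to $Q$. Every point of some dense open subset of $S$ has a neighbourhood on which $h'=k\circ h$ for a transition $k$.

*Proof.* Write the graphs of the transitions as countable unions of compact sets. Their preimages under $(h,h')$ are countably many closed sets covering $S$. By Baire's theorem, the union of their interiors is dense. ∎

By continuity, the pullback of a form by a smooth map is therefore independent of the lift. So is the property of being an integral curve of a vector field. Also, the fibres of $\varphi$ are countable, so a continuous lift of a constant map is locally constant.

### 2.3. Paths

An *$A$-path* is a $C^1$ map $a:[0,1]\to A$ whose base path $\gamma$ satisfies $\dot\gamma=\rho(a)$. These form a second countable Banach manifold $P$. We use the following results of [CF] for the real Lie algebroid underlying $A$.

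* **(F1)** The homotopy classes of $A$-paths are the leaves of a foliation $\mathcal F$ of $P$, whose codimension is the real dimension of the total space $A$. The set $\Sigma$ of leaves is a groupoid under reparametrized concatenation $a\odot b$ (§§2.1, 4.2).
* **(F2)** Write a curve in $P$ as $a_\epsilon(\tau)=\xi_{\epsilon,\tau}(\gamma_\epsilon(\tau))$, with sections $\xi$ of $A$ defined near the paths. Let $\eta$ solve $\partial_\tau\eta-\partial_\epsilon\xi=[\eta,\xi]$ with $\eta|_{\tau=0}=0$. The velocity of the curve lies in $T\mathcal F$ if and only if $\partial_\epsilon\gamma_\epsilon(0)=0$ and $\eta|_{\tau=1}$ vanishes at $\gamma_\epsilon(1)$. If a Lie groupoid integrates $A$, then $T\mathcal F$ is the kernel of the differential of the path integration map from $P$ to that groupoid (Proposition 1.3 and §4.2).
* **(F3)** Every $A$-path is homotopic to a smooth one, and homotopic smooth paths are smoothly homotopic. Parallel transport in a representation is homotopy invariant (Lemma 1.5, Proposition 1.6).

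A *family* is a smooth map $a:S\to P$ from a finite-dimensional manifold. It is *holomorphic* if $S$ is complex and each $a_\tau=a(\tau,\cdot):S\to A$ is holomorphic. It is a *transversal* if $da$ induces isomorphisms onto $TP/T\mathcal F$.

Write $s(z)=\gamma(0,z)$ and $t(z)=\gamma(1,z)$, and let $T_\tau:L_{\gamma(0)}\to L_{\gamma(\tau)}$ be parallel transport. Define
$$\theta_a=\int_0^1T_\tau^{-1}\,a_\tau^*\vartheta\;d\tau\ \in\ \Omega^1(S,s^*L).\tag{1}$$
This form commutes with pullback in $S$ and is holomorphic for holomorphic families. Since $\vartheta$ is fibrewise linear, $\theta_a$ is invariant under reparametrization. Splitting the integral gives
$$\theta_{a\odot b}=T_1(b)^{-1}\theta_a+\theta_b.\tag{2}$$

Near any $z_0\in S$, a family has a *Hamiltonian*. This consists of holomorphic sections $H^z_\tau$ of $L$, defined near $\gamma(\tau,z)$, such that
$$a(\tau,z)=j^1_{\gamma(\tau,z)}H^z_\tau .$$
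To construct one, in a chart with a trivialization of $L$ let $\ell_j$ be the affine section with $1$-jet $j$. Glue the sections $\ell_{a(\tau,z)}$ from finitely many charts by a partition of unity in $\tau$ alone. The result has the same regularity in $(\tau,z)$ as $a$.

Let $\Phi^z_\tau$ be the flow of $V_{H^z_\tau}$ on $\tilde X$, starting at time $0$. It is Poisson and $\mathbb K^\times$-equivariant, and over $\gamma$ it is the parallel transport of $L^*$. The local formula for $\vartheta$ gives
$$\big\langle\tilde x,\,T_\tau^{-1}(a_\tau^*\vartheta)(v)\big\rangle=(\partial_vH_\tau)(\Phi_\tau\tilde x),\tag{3}$$
where $\partial_v$ differentiates only the parameter $z$ of $H$.

**Lemma 2.** Let $p:Y\to X$ be a Jacobi map from a contact manifold with $p^*L$-valued contact form $\theta_Y$. Let $y(\tau,z)$ be a family of integral curves of $V_{p^*H^z_\tau}$ lying over $\gamma(\tau,z)$. Then
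$$\partial_\tau\big(T_\tau^{-1}y_\tau^*\theta_Y\big)=T_\tau^{-1}a_\tau^*\vartheta .$$

*Proof.* Put $F=p^*H^z_\tau$. For $(z,\tilde x)\in\tilde S$, the curve $\tilde y=(y(\tau,z),\Phi^z_\tau\tilde x)$ in $\tilde Y$ is an integral curve of $V_F$, because $p$ is Poisson. For a coordinate field $v$ on $\tilde S$,
$$\partial_\tau\Theta(\partial_v\tilde y)=\partial_v\Theta(\partial_\tau\tilde y)+\omega(\partial_\tau\tilde y,\partial_v\tilde y)=\partial_v(F\circ\tilde y)-dF(\partial_v\tilde y)=(\partial_vH_\tau)\circ\Phi_\tau .$$
Now use (3). ∎

## 3. Differentiation

Let $G$ be a contact quasi-groupoid. For a local function $f$ on $\tilde X$, put $\vec f=V_{t^*f}$. This vector field is invariant under transitions. The next proposition proves Theorem A(1), by adapting the argument of [CDW].

**Proposition 3.** $G$ has dimension $2n+1$. The fields $\vec f$ are right invariant and span $\ker ds$. There is a unique Jacobi structure for which $t$ is Jacobi.

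*Proof.* Let $d=\dim\tilde U$. A lift of the unit section is an isotropic immersion, so $2(n+1)\le d$. The graph of a lift $m$ of the multiplication is isotropic in $(\tilde U^3,\omega\oplus\omega\oplus-\omega)$ and has dimension $2d-(n+1)$. Hence $d\le2(n+1)$. So $d=2(n+1)$ and the graph is Lagrangian.

The function $f(t(u_1))-f(t(u_3))$ vanishes on the graph. Its Hamiltonian field $(\vec f,0,\vec f)$ is therefore tangent to the graph. This says that $ds(\vec f)=0$ and $dm(\vec f,0)=\vec f$. Since $t$ is a submersion, the $\vec f$ span a space of dimension $n+1$, which must be $\ker ds$.

By right invariance, $\{t^*f,t^*f'\}=\vec f(t^*f')$ has the same value at $g$ and $gh$. So it equals $t^*\{f,f'\}$, where $\{f,f'\}$ is defined as its pullback by the unit section. This bracket is Poisson and preserves homogeneous functions, because the bracket on $\tilde U$ does. It is unique because $t$ is surjective. ∎

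If $G$ is a manifold, $j^1f\mapsto\vec f$ identifies $A$ with its Lie algebroid. Its source fibres are then Hausdorff, since their diagonals are cut out by the closed conditions $t(g)=t(h)$ and $g^{-1}h=1_x$.

In general, a $C^2$ path $g$ in a source fibre determines an $A$-path $Dg$, by the rule that $\dot g(\tau)=\vec f$ whenever $j^1_{t(g(\tau))}f=Dg(\tau)$.

**Lemma 4.** Each $A$-path $a$ equals $Dg$ for a unique $g$ starting at a unit. Jointly smooth families $a(\tau,z)$ give jointly smooth $g(\tau,z)$.

Put $E(a)=g(1)$. Then $E(a\odot b)=E(a)E(b)$, and $E(a)$ acts on $L$ by $T_1$. For every family $a$, the map $E\circ a$ is smooth, is holomorphic if $a$ is, and satisfies
$$(E\circ a)^*\theta=\theta_a.\tag{4}$$

*Proof.* We must solve $\dot g=\vec H_\tau(g)$ over $\gamma$. Solving this equation in $U$ gives local solutions $k(\tau,\sigma)$, for $\tau$ near $\sigma$, with $k(\sigma,\sigma)=1_{\gamma(\sigma)}$.

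For any solution $g$, the curves $g(\tau)$ and $k(\tau,\sigma)g(\sigma)$ are solutions that agree at $\sigma$. Lifting them through the same point of $U$ shows that they agree near $\sigma$. Hence $g^{-1}g'$ is locally constant for any two solutions $g,g'$. This gives uniqueness.

By compactness there is a subdivision $0=\tau_0<\dots<\tau_r=1$ such that $k(\tau,\tau_i)$ exists on a neighbourhood of $[\tau_i,\tau_{i+1}]$, for all parameters near a given one. Put
$$g(\tau)=k(\tau,\tau_i)\,k(\tau_i,\tau_{i-1})\cdots k(\tau_1,0)$$
there. These solutions agree on overlaps by uniqueness. The formula gives existence and the stated dependence on parameters. Uniqueness and right invariance give $E(a\odot b)=E(a)E(b)$.

The curve $(g(\tau),\tilde x)$ in $\tilde G$ is an integral curve of $\vec H_\tau$, so its target is $\Phi_\tau\tilde x$. Thus $g(\tau)$ acts by $T_\tau$. Apply Lemma 2 to local lifts of $g$, with $p=t$. It gives $\partial_\tau(g_\tau^*\theta)=T_\tau^{-1}a_\tau^*\vartheta$. Since $g_0^*\theta=0$, integration gives (4). ∎

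For $j\in\ker\rho$ the constant path $j$ is an $A$-path, and we set $\exp(j)=E(j)$.

## 4. The holomorphic contact structure on $\Sigma$

Now let $J$ be any holomorphic Jacobi structure. A Hamiltonian $H$ over $S$ defines an *extended family* $\hat a$ on a neighbourhood of $(z_0,s(z_0))$ in $S\times X$: take the jets of $H^z_\tau$ along its trajectory starting at an arbitrary $x$. Thus $a(z)=\hat a(z,s(z))$. For $v\in T_zS$, put
$$\mu_v^\tau=\int_0^\tau(\partial_vH_\sigma)\circ\Phi_\sigma\,d\sigma,\qquad\mu_v=\mu_v^1 .$$
These are holomorphic sections of $L$ near $s(z_0)$. We write $\mu_\alpha$ when $v=\partial/\partial z_\alpha$. The coordinates $z_\alpha$ are real, but may be taken complex if $H$ is holomorphic in $z$.

**Lemma 5.** Let $\Theta$ be the homogenization of $\theta_{\hat a}$.

1. For every function $f$ on $\tilde X$, we have $\partial_v(f\circ\Phi_\tau)=\{\mu^\tau_v,f\circ\Phi_\tau\}$.
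2. We have $\Theta=\sum\mu_\alpha dz_\alpha$ and
$$d\Theta=\sum_\alpha d_x\mu_\alpha\wedge dz_\alpha+\sum_{\alpha<\beta}\{\mu_\alpha,\mu_\beta\}\,dz_\alpha\wedge dz_\beta .$$
3. If $j^1_x\mu_v=j^1_x(f\circ\Phi_1^z)$, then $\iota_vd\Theta=-d(t^*f)$ at $(z,\tilde x)$.
4. For $v'\in T_xX$, the vector $d\hat a(v,v')$ lies in $T\mathcal F$ if and only if $v'=0$ and $j^1_x\mu_v=0$.

*Proof.* Since $\Phi_\tau$ is Poisson, variation of constants gives $\partial_v\Phi_\tau=d\Phi_\tau(V_{\mu^\tau_v})$. This is item 1.

The formula for $\Theta$ follows from (3). By item 1, with dots denoting $\tau$-derivatives,
$$\partial_\alpha\mu_\beta-\partial_\beta\mu_\alpha=\int_0^1\big(\{\mu^\tau_\alpha,\dot\mu^\tau_\beta\}-\{\mu^\tau_\beta,\dot\mu^\tau_\alpha\}\big)\,d\tau=\{\mu_\alpha,\mu_\beta\}.$$
This proves item 2.

For item 3, put $F=t^*f=f\circ\Phi_1$. At the given point,
$$\iota_vd\Theta=-d_x\mu_v+\sum\{\mu_v,\mu_\beta\}dz_\beta=-d_xF-\sum\{\mu_\beta,F\}dz_\beta=-dF .$$

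Finally, $\nu_\tau=\mu_v^\tau\circ\Phi_\tau^{-1}$ satisfies $\partial_\tau\nu-\partial_vH=\{\nu,H\}$ and $\nu_0=0$. So $\eta=j^1\nu$ solves the equation in (F2) for $\xi=j^1H$. This proves item 4. ∎

Items 2–4, with $f=0$, have the following consequence for any family $a$.

**(★)** If $da(v)\in T\mathcal F$, then $(v,0)\in T\tilde S$ lies in the kernels of both $\Theta_a$ and $d\Theta_a$.

**Standard transversals.** Given a family $a$ and $z_0\in S$, choose sections $e_0,\dots,e_n$ whose jets form a basis of $A$ at $x_0=s(z_0)$. Consider the Hamiltonian
$$H^{z,w}_\tau=H^z_\tau+\sum w_i\,e_i\circ(\Phi^{z_0}_\tau)^{-1},\qquad w\in\mathbb K^{n+1}.$$
We call its extended family, with parameters $(z,w,x)$, an *enlargement* of $a$. It contains $a$ and is holomorphic if $a$ is.

At $(z_0,0)$ we have $\mu_{\partial/\partial w_i}=e_i$. Fix $z=z_0$, and restrict to a neighbourhood of $(0,x_0)$ on which the jets of the $\mu_{\partial/\partial w_i}$ remain a basis. By Lemma 5(4) and (F1), the resulting holomorphic family is a transversal through $a(z_0)$. We call it a *standard transversal*.

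On a standard transversal, $s$ and $t$ are submersions, and $d\Theta$ is nondegenerate by Lemma 5(2). So (1) is a holomorphic contact form. By Lemma 5(3), $V_{t^*f}$ is the vector $v$ with $j^1\mu_v=j^1(f\circ\Phi_1)$. Lemma 5(1) then gives
$$\{t^*f,t^*f'\}=\{f\circ\Phi_1,f'\circ\Phi_1\}=t^*\{f,f'\}.$$
Thus $t$, with the bundle map $T_1$, is Jacobi.

The leaves meeting a transversal fill an open subset of $P$. Since $P$ is second countable, countably many standard transversals meet all leaves. Let $U$ be their disjoint union, with its contact form $\theta$, and let $\varphi:U\to\Sigma$ be the projection.

Given a family $a$ and a leafwise path from $a(z_0)$ to a point of $U$, sliding along the leaves defines a smooth germ $h:(S,z_0)\to U$ with $\varphi\circ h=[a]$.

**Proposition 6.** Every such $h$ preserves $s$, $t$ and $T_1$, and satisfies $h^*\theta=\theta_a$. If $a$ is holomorphic, so is $h$.

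*Proof.* The maps $s,t,T_1$ are constant on leaves. The families $a$ and $h$ are joined by a family over $[0,1]\times S$ that is tangent to $\mathcal F$ in the $[0,1]$-direction. By (★) and Cartan's formula, its form is invariant in that direction. Hence $h^*\theta=\theta_a$.

Suppose $a$ is holomorphic. Replacing it by an enlargement, we may assume that $h$ is a submersion. The form $h^*\omega=d\Theta_a$ on $\tilde S$ has type $(2,0)$. For a complex tangent vector $v$ of type $(0,1)$, surjectivity of $dh$ therefore gives $\iota_{dh(v)}\omega=0$. Since $\omega$ is holomorphic symplectic, $dh(v)$ has type $(0,1)$. So $h$ is holomorphic. ∎

**Proposition 7.** $\Sigma$ is a contact quasi-groupoid integrating $J$. For every family $a$, the map $[a]:S\to\Sigma$ is smooth, is holomorphic if $a$ is, and satisfies $[a]^*\theta=\theta_a$.

*Proof.* Since $P$ is second countable, the relation "lying on the same leaf" on $U$ is a countable union of graphs of holonomy maps. By Proposition 6, these maps are biholomorphic and preserve $s,t,T_1$ and $\theta$. So $\Sigma$ is a quasi-manifold with a contact form, and the claims about $[a]$ follow from Proposition 6.

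The zero paths form a holomorphic family. Reversals and concatenations of holomorphic families are holomorphic families. Hence the structure maps are holomorphic. The action on $L$ is $T_1$, and multiplicativity is (2). We showed above that $t$ is Jacobi. ∎

**Remark.** By Proposition 6, *every* transversal inherits from $U$ a complex structure for which (1) is a holomorphic contact form, and both structures are holonomy invariant. The two stacky groupoids of [TZ1] are presented by the monodromy and holonomy groupoids on a complete transversal, with concatenation as product. By (2), they too carry multiplicative holomorphic contact forms for which $t$ is Jacobi. For $\mathbb K=\mathbb R$, this supplies the contact structure in the non-integrable case left aside in [Z1, §4.5].

## 5. Proof of Theorem A(2) and A(3)

Let $G$ be any contact quasi-groupoid integrating $J$, and let $E_G:P\to G$ be the map of Lemma 4. We use repeatedly that a holomorphic map between contact manifolds of equal dimension which preserves the contact forms is a local biholomorphism. Indeed, its homogenization preserves symplectic forms.

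**Step 1: $E_G$ descends to a morphism $\Psi:\Sigma\to G$.** By (4), lifts of $E_G$ on a standard transversal are local biholomorphisms. So on an enlargement $a$ of any family, a lift $k$ of $E_G\circ a$ is a submersion near the base point, and $k^*\omega=d\Theta_a$. If $da(v)\in T\mathcal F$, then (★) and the nondegeneracy of $\omega$ give $dk(v)=0$.

Applying this to enlargements of leafwise curves shows that $E_G$ is constant on leaves. By Lemma 4, the induced map $\Psi$ is a morphism. Its lifts are local biholomorphisms.

**Step 2: $E_\Sigma(a)=[a]$.** By Step 1 and (F3), we may assume that $a$ is smooth. The family $a^\sigma(\tau)=\sigma a(\sigma\tau)$, for $\sigma\in[0,1]$, has Hamiltonian $\sigma H_{\sigma\tau}$ and flow $\Phi_{\sigma\tau}$. Since $\partial_\sigma(\sigma H_{\sigma\tau})=\partial_\tau(\tau H_{\sigma\tau})$ and $\{H_{\sigma\tau},H_{\sigma\tau}\}=0$, we get
$$\mu_{\partial/\partial\sigma}=\int_0^1\partial_\tau\big(\tau H_{\sigma\tau}\circ\Phi_{\sigma\tau}\big)\,d\tau=H_\sigma\circ\Phi_\sigma .$$
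Apply Lemma 5(3) to an enlargement of this family. Its sliding map to $U$ is a submersion preserving $\Theta$ and $t$. It follows that $\sigma\mapsto[a^\sigma]$ has velocity $\vec H_\sigma$. This path starts at a unit, so $E_\Sigma(a)=[a^1]=[a]$.

**Step 3: $\Psi$ is the only morphism.** The lifts of any morphism $\Psi':\Sigma\to G$ are local biholomorphisms preserving $\Theta$ and $t$, hence the fields $\vec f$. So $\Psi'\circ E_\Sigma=E_G$. By Step 2, $\Psi'=\Psi$.

**Step 4: connectivity.** By Lemma 4 and (F3), $\Psi$ is surjective exactly when $G$ is source-connected. By Step 2, $\Sigma$ is source-connected.

Let $g,g'$ be smooth paths in a source fibre of $\Sigma$ from a unit to the same endpoint. By Step 2 and (F3), $Dg$ and $Dg'$ are smoothly homotopic. Integrating this homotopy by Lemma 4 gives a smooth homotopy from $g$ to $g'$ with fixed ends. So $\Sigma$ is source-simply connected.

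Conversely, let $G$ be source-simply connected, and suppose $\Psi[a]=\Psi[a']$ with $a,a'$ smooth. The corresponding paths in $G$ are joined by a smooth homotopy $g_\epsilon$ with fixed ends. Then $\epsilon\mapsto[Dg_\epsilon]$ is a smooth path in $\Sigma$ whose image under $\Psi$ is constant. Lifts of $\Psi$ are locally injective, and lifts of constant maps are locally constant. So this path is constant and $[a]=[a']$.

Thus $\Psi$ is bijective with locally biholomorphic lifts, hence an isomorphism. This proves A(2).

**Step 5: kernels.** Let $G$ be source-connected, with atlas $U_G$. The preimage of the units in $U_G$ is the union of the images of countably many local lifts of the unit section. To obtain them, cover $X$ by countably many domains of lifts and compose with the transitions.

Cover $U$ by countably many open sets on which $\Psi$ lifts to an open embedding. Pulling back the sections above exhibits $\ker\Psi$ as a countable union of images of holomorphic sections $\beta$ with $\Psi\circ\beta=1$. These are inert because $\Psi$ is a morphism. So $\ker\Psi$ is a Legendrian kernel.

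Conversely, let $K=\bigcup_i\operatorname{im}\beta_i$ be a Legendrian kernel. The maps $g\mapsto g\,\beta_i(s(g))$ are holomorphic. They preserve $s$, $t$ and the action, and they preserve $\theta$ by multiplicativity. Their lifts are therefore local biholomorphisms.

Countably many of these lifts, composed with the transitions of $\Sigma$, have graphs whose union is the relation defined by $U\to\Sigma/K$. So $\Sigma/K$ is a quasi-manifold to which $\theta$ descends. Its structure maps have the same lifts as those of $\Sigma$. It is thus a source-connected contact quasi-groupoid integrating $J$.

For $K=\ker\Psi$, the induced map $\Sigma/K\to G$ is bijective with locally biholomorphic lifts, so it is an isomorphism. By Step 3, isomorphic integrations have the same kernel. This proves A(3). ∎

## 6. Proof of Theorem B

Fix $x_0\in X$, with coordinates and a trivialization of $L$ around it. For $j\in A$ near $0_{x_0}$, let $a_j$ be the $A$-path starting at $\pi(j)$ generated by the time-independent Hamiltonian $\ell_j$. Put $\operatorname{Exp}(j)=E_G(a_j)$. For $j\in\ker\rho$ the path $a_j$ is constant, so $\operatorname{Exp}(j)=\exp(j)$.

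The family $a_j$ is holomorphic. At $0_{x_0}$ we have $\mu_v=\ell_v$ for vertical $v$, so it is a transversal there by Lemma 5(4). By Proposition 6 and Step 1, the lifts of $\operatorname{Exp}$ are local biholomorphisms near $0_{x_0}$.

**Lemma 8.** There is an open neighbourhood $W$ of $0_{x_0}$ with the following property. If $\beta$ is inert and $\beta(x)=\operatorname{Exp}(j)$ with $j\in W$, then near $x$ we have $\beta=\exp(j^1f)$ for a Casimir $f$ with $j^1_xf=j$.

*Proof.* Regard $\tilde X$ locally as an open subset of $\mathbb K^n\times\mathbb K^\times$. As $j\to0_{x_0}$, the field $V_{\ell_j}$ tends to $0$ in $C^1$ on compact sets. Choose $W$ so that:

* the lifts of $\operatorname{Exp}$ are local biholomorphisms on $W$;
* for $j\in W$, we have $\|dV_{\ell_j}\|\le\frac12$ along the trajectory $c:[0,1]\to\tilde X$ of $V_{\ell_j}$ starting at $(\pi(j),1)$.

Near $x$ we can write $\beta=\operatorname{Exp}\circ\,\sigma$, where $\sigma$ is a holomorphic section of $A$ with values in $W$ and $\sigma(x)=j$.

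Since $\beta$ acts trivially on $\tilde X$, the trajectory $c$ belonging to each $\sigma(y)$ is closed. We now use the period bounding argument of [Y]. The velocity $\dot c$ has mean zero, so
$$\max|\dot c|\le\max|\ddot c|\le\tfrac12\max|\dot c| .$$
Hence $c$ is constant.

Thus $a_{\sigma(y)}$ is the constant path $\sigma(y)$, and $T_\tau=\mathrm{id}$ along it. Formulas (1) and (4) give
$$0=\beta^*\theta=\sigma^*\vartheta .$$
So $\sigma=j^1f$ for a section $f$. Over each $y$, the field $V_f$ equals $V_{\ell_{\sigma(y)}}$, which vanishes there. So $f$ is a Casimir. ∎

**Proof of B(1).** If $G$ is a manifold, then $\operatorname{Exp}$ is injective near $0_{x_0}$. A period $f$ satisfies $\operatorname{Exp}(j^1_xf)=1_x=\operatorname{Exp}(0_x)$, so no nonzero jet of a period lies near $0_{x_0}$. Since $x_0$ is arbitrary, the condition holds.

Conversely, assume the condition. Let $u\in U_G$ and $x_0=t(u)$. Shrink $W$ so that it contains no nonzero jet of a period. By Lemma 8 applied to the unit section, if $j\in W$ and $\operatorname{Exp}(j)$ is a unit, then $j$ is a zero vector.

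For pairs $(v,v')$ near $(u,u)$ with $s(v)=s(v')$, write
$$\varphi(v)\varphi(v')^{-1}=\operatorname{Exp}\delta(v,v'),$$
where $\delta$ is holomorphic with values in $W$ and $\delta(u,u)=0_{x_0}$. Right translation preserves the fields $\vec f$, so $\delta(\cdot,u)$ is an immersion on the source fibre. Hence $(v,v')\mapsto(\delta(v,v'),v')$ is an immersion, and so is injective near $(u,u)$.

If $\varphi(v)=\varphi(v')$, then $\delta(v,v')=0_{t(v')}=\delta(v',v')$, so $v=v'$. Thus $\varphi$ is locally injective and $G$ is a manifold.

If $\Sigma$ is a manifold, it integrates $A$ by §3. If a Lie groupoid integrates $A$, then by (F2) the path integration map is constant on leaves and is an immersion on $U$. So $U\to\Sigma$ is locally injective. ∎

**Proof of B(2).** Let $x$ lie on an odd-dimensional leaf. The Hamiltonian vectors at $\tilde x$ span an even-dimensional space which projects onto the tangent space of the leaf. This space must therefore contain the Euler vector $Z$. The differential of a Casimir $f$ kills all Hamiltonian vectors, so $f(\tilde x)=df(Z)=0$. By density, every Casimir vanishes identically. By B(1), every $G$ is a manifold.

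Let $K_{\max}\subset\Sigma$ be the union of the images of all inert sections. By A(3), it remains to show that $K_{\max}$ is a Legendrian kernel. It is a subgroupoid, because products and inverses of inert sections are inert.

To see that it is normal, let $g=[a]\in\Sigma$. Fix a Hamiltonian for $a$ and vary the initial point. This gives a holomorphic section $b$ of $s$ through $g$, with $t\circ b$ a local biholomorphism. By Lemma 5(2), $b^*\theta=0$. For inert $\beta$, multiplicativity then shows that $t(b(x))\mapsto b(x)\beta(x)b(x)^{-1}$ is inert.

Finally, let $g=\beta(x_0)$ with $\beta$ inert. Choose a neighbourhood $O$ of $g$ in the manifold $\Sigma$ such that $g'\beta(s(g'))^{-1}\in\operatorname{Exp}(W)$ for all $g'\in O$. Suppose $g'\in O$ lies on an inert section $\beta'$. Since all Casimirs vanish, Lemma 8 applied to $\beta'\beta^{-1}$ gives $g'=\beta(s(g'))$. Thus $K_{\max}\cap O\subset\operatorname{im}\beta$. By second countability, countably many inert sections cover $K_{\max}$.

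The smallest integration is therefore $\Sigma/K_{\max}$. ∎

## 7. Proof of Theorem C

**Existence.** The geodesics $\tau\mapsto\psi_\tau(j)$ form a family over a neighbourhood $N$ of the zero section, and its form (1) is $\theta_N$. Near $0_x$ this family has the Hamiltonian $\ell_{\psi_\tau(j)}$.

Since $\psi_\tau(\epsilon v)=\epsilon\,\psi_{\epsilon\tau}(v)$ for real $\epsilon$, we have $\mu_v=\ell_v$ for vertical $v$ at $0_x$. By Lemma 5(4), the family is a transversal along the zero section. After shrinking $N$, it is a transversal everywhere.

The sliding maps from $N$ to $U$ are thus local diffeomorphisms. Any two of them differ by a holonomy map of $U$, which is biholomorphic. So they define a complex structure on $N$. By Proposition 6, they identify $\theta_N,\pi,\pi\circ\psi_1,T_1$ with $\theta,s,t,T_1$ on $U$. Hence these are holomorphic, $\theta_N$ is contact, and $\pi\circ\psi_1$ is a Jacobi submersion. The complex structure is explicit: $T^{0,1}\tilde N=\ker d\Theta_N$.

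The zero section parametrizes the holomorphic family of zero paths, so it is holomorphic by Proposition 6. It has dimension $n$ and $\theta_N$ pulls back to zero on it, so it is Legendrian. It is a section of $\pi\circ\psi_1$, which is therefore surjective.

**Uniqueness.** Let $p:Y\to X$ be a holomorphic contact realization of dimension $2n+1$, with a holomorphic Legendrian section $i$. For $j\in N$ close to the zero section, let $H^j$ be a Hamiltonian of the geodesic starting at $j$. Follow $V_{p^*H^j_\tau}$ from $i(\pi(j))$ for time one, and call the endpoint $F_Y(j)$.

The trajectory lies over the base of the geodesic, where the vector field depends only on the jets $\psi_\tau(j)$. So $F_Y$ is independent of the choice of Hamiltonian. It is smooth, and
$$p\circ F_Y=\pi\circ\psi_1,\qquad F_Y(0_x)=i(x),\qquad T_1^{-1}F_Y^*\theta_Y=\theta_N .$$
The last identity follows from Lemma 2 and $i^*\theta_Y=0$.

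The homogenization of $F_Y$ therefore pulls $\omega_Y$ back to $\omega_N$. So it is a local diffeomorphism, and it is holomorphic by the type argument of Proposition 6. Since $F_Y$ embeds the zero section, it is a biholomorphism between neighbourhoods of the zero section and of $i(X)$.

For a second such realization $Y'$, the germ $F_{Y'}\circ F_Y^{-1}$ is an isomorphism respecting the sections. Any such isomorphism $k$ intertwines the fields $V_{p^*H}$, so $k\circ F_Y=F_{Y'}$ near the zero section. This proves uniqueness. ∎
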